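\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert_1}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title[Jung constants of $\ell_1^{4k+2}$]
  {Jung constants of $\ell_1^{4k+2}$ and Ivanov's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jung constant, Chebyshev radius, Hadamard matrix, cut metric,
  Ivanov's conjecture}

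\begin{document}
\begin{abstract}
We prove that $J(\ell_1^{4k+2})\le(4k-1)/(4k)$ for all $k\ge1$, where
$J$ is the largest ratio of Chebyshev radius to diameter.  This extends
Li's bound for dimension $4k+1$ and completes the proof of Ivanov's
conjecture.  In particular, $J(\ell_1^6)=3/4$ and $J(\ell_1^{10})=7/8$.
A Hadamard matrix of order $4k$ now determines the Jung constant in all
four dimensions $4k-1,\ldots,4k+2$, so the Hadamard conjecture would
determine it in every dimension $d\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\ell_1^d$ be $\R^d$ with the norm $\norm{x}=\sum_j|x_j|$.  A
nonempty bounded set $A\subset\ell_1^d$ has diameter and Chebyshev radius
\[
 \diam A=\sup_{x,y\in A}\norm{x-y},\qquad
 \rad A=\inf_{c\in\R^d}\sup_{x\in A}\norm{x-c}.
\]
The Jung constant $J(\ell_1^d)$ is the least number $J$ such that
$\rad A\le J\diam A$ for all such sets.

\begin{theorem}\label{thm:main}
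Let $k\ge1$ be an integer.  For every nonempty bounded set
$A\subset\ell_1^{4k+2}$ there is a point $c\in\R^{4k+2}$ with
\[
 \norm{x-c}\le\frac{4k-1}{4k}\diam A\qquad(x\in A).
\]
Thus $J(\ell_1^{4k+2})\le(4k-1)/(4k)$.
\end{theorem}

The idea is easiest to see when the contact points of a counterexample
take only two values in each coordinate.  Each coordinate then
contributes at most $1/(4k)$ to the radius of a set of diameter one.
A count produces three contacts that agree in at most $k-1$ coordinates.
The other coordinates contribute a quarter of the perimeter of this
triangle, so the radius is at most $3/4+(k-1)/(4k)=(4k-1)/(4k)$.
For general contacts we average over such triangles.
Section~\ref{sec:count} does this for $k\ge3$, and
Sections~\ref{sec:ten} and~\ref{sec:six} treat dimensions ten and six.

\begin{corollary}\label{cor:plateau}
Let $d\ge3$ and $k=\lfloor(d+1)/4\rfloor$.  Then
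$J(\ell_1^d)\le(4k-1)/(4k)$.  If there is a Hadamard matrix of order
$4k$, then
\[
 J(\ell_1^{4k-1})=J(\ell_1^{4k})=J(\ell_1^{4k+1})=J(\ell_1^{4k+2})
 =\frac{4k-1}{4k}.
\]
In particular, $J(\ell_1^{2^r+2})=1-2^{-r}$ for all integers $r\ge2$.
\end{corollary}

Dol'nikov~\cite{Dolnikov} showed that the classical bound
$J(\ell_1^d)\le d/(d+1)$ is attained exactly when a Hadamard matrix of
order $d+1$ exists, and that $J(\ell_1^{2m})\le(2m-1)/(2m)$.  Ivanov
conjectured that a Hadamard matrix of order $4k$ forces the value
$(4k-1)/(4k)$ in dimensions $4k$, $4k+1$ and $4k+2$;
see~\cite[\S15]{AT} and~\cite{Li}.  Dol'nikov's results cover dimension
$4k$, and Li~\cite{Li} recently settled dimension $4k+1$.  In dimension
$4k+2$, the best earlier upper bound known to us is Dol'nikov's
$(4k+1)/(4k+2)$.  Corollary~\ref{cor:plateau} proves the conjecture in
full.

Our passage from contacts to weighted cuts follows~\cite{Li}, and
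Lemma~\ref{lem:coordinate} adapts the parity idea of
\cite[Lemma~3.1]{Li}.  The count in Lemma~\ref{lem:count} is a weighted
version, for triples, of Plotkin's averaging argument~\cite{Plotkin}.
The new difficulty in dimension $4k+2$ is that there may be $4k+3$
contacts.  Their weights cannot then be replaced by uniform ones.

\section{Contact reduction}

We write $f(X)=\sum_{i\in X}f_i$, and $[\mathsf P]$ for the indicator of
a statement $\mathsf P$.  A set \emph{splits} another set if it contains
some but not all of its elements.

A \emph{$k$-system} on a finite set $V$ of labels consists of the
following data.
\begin{enumerate}
\item[(i)] Weights $a_i\in(0,1)$ with $a(V)=4k$, and affinely
independent vectors $\sigma_i\in\{-1,1\}^{4k+2}$ with
$\sum_ia_i\sigma_i=0$.  The two sign classes in coordinate $j$ are the
\emph{sides} of $j$.
\item[(ii)] For each coordinate $j$, a finite family $\I_j$ of nonempty
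sets, each contained in a side of $j$, with weights $w_S\ge0$ such that
\begin{equation}\label{eq:system}
 d_{il}:=\sum_Sw_S\,[S\text{ splits }\{i,l\}]<1\quad(i\ne l),
 \qquad \sum_Sw_S\,a(S)=4k-1.
\end{equation}
\end{enumerate}
Sums over $S$ run over the disjoint union of the families $\I_j$.

\begin{lemma}\label{lem:contacts}
If a finite set $F\subset\ell_1^{4k+2}$ has diameter at most one and
radius $R>(4k-1)/(4k)$, then a $k$-system exists.
\end{lemma}

\begin{proof}
Translate $F$ so that the origin minimizes the coercive convex function
\[
 c\mapsto\max\{\ip{\sigma}{y-c}:y\in F,\ \sigma\in\{-1,1\}^{4k+2}\}.
\]
Zero then lies in the convex hull of the signs $\sigma$ attaining this
maximum.  Carath\'eodory's theorem gives affinely independent signs
$\sigma_i$, points $y_i\in F$, and weights $\alpha_i>0$ with
\[
 \sum_i\alpha_i=1,\qquad\sum_i\alpha_i\sigma_i=0,\qquad
 \ip{\sigma_i}{y_i}=\norm{y_i}=R.
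\]
For each $l$ we have
$R=\sum_i\alpha_i\ip{\sigma_i}{y_i-y_l}\le1-\alpha_l$.  Hence the numbers
$a_i=4k\alpha_i$ satisfy~(i).

Let $\I_j$ consist of the nonempty sets $\{i:y_{ij}>t\}$ and
$\{i:y_{ij}<-t\}$ with $t>0$.  Weight each set by the length of the
interval of values $t$ producing it.  Since
$\sigma_{ij}y_{ij}=|y_{ij}|$, each set lies in a side of $j$.  These
weights give $d_{il}=\norm{y_i-y_l}\le1$ and
$\sum_Sw_Sa(S)=\sum_ia_i\norm{y_i}=4kR$.  Multiplying them by
$(4k-1)/(4kR)<1$ gives~(ii).
\end{proof}

We shall prove that there are no $k$-systems.  Until
Section~\ref{sec:main}, fix one and put
\[
 \eps_i=1-a_i,\qquad \beta_S=2k-a(S),\qquad
 \Phi_j=\sum_{S\in\I_j}w_S\,a(S).
\]
Affine independence gives $|V|\le4k+3$.  Every side has weight $2k$, and
so has more than $2k$ labels.  We may therefore name the sides of $j$ as
$N_j,P_j$ with $|N_j|=2k+1$ and $|P_j|\in\{2k+1,2k+2\}$.  Then
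\[
 \eps(N_j)=1,\qquad\eps(P_j)\le2,\qquad\eps(V)\le3.
\]
If $S$ lies in the side $Q$, then $\beta_S=a(Q\setminus S)\ge0$.

\begin{lemma}\label{lem:basic}
\textup{(a)} The sign vectors of a nonempty proper subset of $V$ do not
sum to zero.

\textup{(b)} Any three labels have total weight at least one.

\textup{(c)} For every label $l$,
\begin{equation}\label{eq:slack}
 \sum_{i\ne l}a_i(1-d_{il})+2\sum_{S\ni l}w_S\beta_S=\eps_l.
\end{equation}
In particular, $\sum_Sw_S|S|\beta_S\le3/2$.
\end{lemma}

\begin{proof}
By affine independence, zero has only one representation as a convex
combination of the $\sigma_i$.  This gives~(a).

Suppose that a triple $\tau$ has $a(\tau)<1$.  Then $\eps(\tau)>2$, so
$|V|=4k+3$ and $\eps(V\setminus\tau)<1$.  Also, any two labels of $\tau$
have $\eps$-sum greater than one.  Hence every $N_j$ contains exactly one
label of $\tau$.  The set $V\setminus\tau$ thus has $2k$ labels on each
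side, contrary to~(a).

For~(c), equation~\eqref{eq:system} gives
\[
 \sum_{i\ne l}a_id_{il}
 =\sum_{S\not\ni l}w_Sa(S)+\sum_{S\ni l}w_S(4k-a(S))
 =4k-1+2\sum_{S\ni l}w_S\beta_S.
\]
Subtract this from $\sum_{i\ne l}a_i=4k-a_l$.  Summing~\eqref{eq:slack}
over $l$ gives the last assertion.
\end{proof}

\section{Two inequalities for cuts}

The first inequality bounds the contribution of one coordinate $u$.
Let $o$ be a label of least weight in $N_u$, and put
$\eta=\min\{a_o,1/2\}$.  Choose $\theta$ with
$\eta/(1-\eta)\le\theta\le1$.  Define vectors $b$ and $c$, supported on
$N_u$, by
\[
 b_o=\theta,\quad c_o=\frac{\theta}{2(1-\eta)},\qquad
 b_l=1,\quad c_l=\frac{\theta}{2\eta}\quad(l\in N_u\setminus\{o\}).
\]
Set
\[
 \psi_S=(b(S)-k)(b(S)-k-\theta),\qquad
 g_u(S)=\frac{2\psi_S+4\beta_S\,c(S)}{k+\theta}.
\]
Since $b(S)\in\mathbb Z\cup(\mathbb Z+\theta)$, we have $\psi_S\ge0$.

\begin{lemma}\label{lem:coordinate}
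For every coordinate $u$,
\begin{equation}\label{eq:coordinate}
 \Phi_u+\sum_{S\notin\I_u}w_S\bigl(g_u(S)-\beta_S\bigr)\le1.
\end{equation}
\end{lemma}

\begin{proof}
From $\eps(N_u)=1$ we get $a_l\ge1-\eta$ for
$l\in N_u\setminus\{o\}$.  Considering $a_o\ge1/2$ and $a_o<1/2$
separately, we obtain
\begin{equation}\label{eq:multipliers}
 \sum_lc_l\eps_l=\theta,\qquad
 2c_la_i\ge b_ib_l\quad(i\ne l\text{ in }N_u).
\end{equation}
The pairs split by $S$ have total weight
\[
 \sum_{i\in S,\,l\notin S}b_ib_l
 =b(S)(2k+\theta-b(S))=k(k+\theta)-\psi_S,
\]
while $\sum_{i<l}b_ib_l=k(2k-1+2\theta)$.  Expand
$\sum_{i<l}b_ib_ld_{il}$, using $2k=a(S)+\beta_S$
and~\eqref{eq:system}.  This gives
\[
 \sum_Sw_S\Bigl(\psi_S-\frac{k+\theta}2\beta_S\Bigr)
 =\frac{k-\theta}2+\sum_{i<l}b_ib_l(1-d_{il}).
\]
Next multiply~\eqref{eq:slack} by $c_l$ and sum over $l$.
By~\eqref{eq:multipliers},
\[
 \sum_{i<l}b_ib_l(1-d_{il})+2\sum_Sw_S\beta_S\,c(S)\le\theta.
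\]
Together these give $\sum_Sw_S(g_u(S)-\beta_S)\le1$.

It remains to show that $g_u(S)\ge2k$ for $S\in\I_u$.  If
$S\subset P_u$, equality holds.  If $S\subset N_u$, the required
inequality is $2c(S)\,a(N_u\setminus S)\ge b(S)\,b(N_u\setminus S)$,
which follows from~\eqref{eq:multipliers}.
\end{proof}

For a triple $\tau$ of distinct labels, let $U(\tau)$ be the set of
coordinates in which $\tau$ lies on one side.  Put
\[
 t(\tau)=k-|U(\tau)|,\qquad a_\tau=\prod_{i\in\tau}a_i,
\]
and call $\tau$ \emph{good} if $t(\tau)\ge1$.  We say that $S\in\I_j$
\emph{misses} $\tau$ if $j\notin U(\tau)$ and $S\cap\tau=\varnothing$.
When $j\notin U(\tau)$, the set $S$ either splits or misses $\tau$.
For $S\in\I_j$, define
\[
 \Gamma_\tau(S)=2k\,[S\text{ splits }\tau]-a(S)\,[j\notin U(\tau)]
 +\sum_{u\in U(\tau)\setminus\{j\}}\bigl(g_u(S)-\beta_S\bigr).
\]

\begin{lemma}\label{lem:triple}
Every triple $\tau$ satisfies
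\begin{equation}\label{eq:triple}
 t(\tau)-1+\sum_Sw_S\Gamma_\tau(S)<0.
\end{equation}
\end{lemma}

\begin{proof}
A set that splits $\tau$ splits exactly two of its three pairs.  Hence
$2\sum_Sw_S[S\text{ splits }\tau]<3$.  Also,
$\sum_{j\notin U(\tau)}\Phi_j=4k-1-\sum_{u\in U(\tau)}\Phi_u$.
Applying~\eqref{eq:coordinate} to each $u\in U(\tau)$ gives
\[
 \sum_Sw_S\Gamma_\tau(S)<3k-(4k-1)+|U(\tau)|=1-t(\tau).\qedhere
\]
\end{proof}

\section{Counting triples}\label{sec:count}

Put $q(X)=\sum_{i\in X}a_i^2$, so that $q(X)\ge a(X)^2/|X|$ for nonempty
$X$.  For disjoint $X,Y$, let $T(X,Y)$ be the sum of $a_\tau$ over the
triples in $X\cup Y$ that meet both sets.  Then
\begin{equation}\label{eq:T}
 2T(X,Y)=a(X)a(Y)\bigl(a(X)+a(Y)\bigr)-q(X)a(Y)-a(X)q(Y).
\end{equation}
If $S\in\I_j$ lies in the side $Q$ of $j$ and $Q'$ is the opposite side,
the triples missed by $S$ have total weight
\begin{equation}\label{eq:L}
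 L_S=T(Q\setminus S,Q').
\end{equation}

\begin{lemma}\label{lem:count}
For $k\ge2$,
\[
 M:=\sum_{\tau\text{ good}}a_\tau t(\tau)
 \ge\frac{16k^3(2k+1)(4k+1)}{3(4k+3)^2}.
\]
In particular, good triples exist.
\end{lemma}

\begin{proof}
For any $X\subset V$, Newton's identity gives
$6\sum_{\tau\subset X}a_\tau=a(X)^3-3a(X)q(X)+2\sum_{i\in X}a_i^3$.
Apply it to $V$ and to both sides of each of the $4k+2$ coordinates:
\[
 6M\ge6\sum_\tau a_\tau t(\tau)
 =-32k^3+\sum_i\bigl((12k^2+12k)a_i^2-(6k+4)a_i^3\bigr).
\]
For $k\ge2$ the summand is a convex function of $a_i\in[0,1]$.  Append a
zero weight if $|V|=4k+2$.  By Jensen's inequality, the right side is
smallest when all $4k+3$ weights equal $4k/(4k+3)$.  Its value there is
$32k^3(2k+1)(4k+1)/(4k+3)^2$.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $k\ge3$ and take $\theta=1$.  For all $u$ and $S$,
\[
 g_u(S)-\beta_S\ge\gamma_S:=\min\{\tfrac74\beta_S,\ \tfrac12a(S)\}.
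\]
\end{lemma}

\begin{proof}
Put $x=|S\cap N_u|$.  For $l\in N_u\setminus\{o\}$ we have $c_l\ge1$ and
$c_o+c_l\ge2$, while $c_o\ge1/2$.  Thus $c(S)\ge x$ if $x\ne1$, and
$c(S)\ge1/2$ if $x=1$.  We must show that
\[
 \frac{2(k-x)(k+1-x)+4\beta\,c(S)}{k+1}
 \ge\min\{\tfrac{11}4\beta,\ k+\tfrac12\beta\}
 \qquad(0\le\beta\le2k).
\]
The left side is affine in $\beta$, so it suffices to check
$\beta=0,\ 4k/9,\ 2k$.  The first value is immediate.  The last requires
$4k\,c(S)\ge x(2k+1-x)$, which follows from $c(S)\ge x/2$.

At $\beta=4k/9$ and $x=1$, the inequality follows from $k\ge3$.
For $x\ne1$, put $y=k-x$.  It is enough that
\[
 18y^2+(18-16k)y+5k^2-11k\ge0.
\]
For $k\ge4$, the discriminant $-104k^2+216k+324$ is negative.  For $k=3$,
the polynomial is $6(3y-2)(y-1)$, which is nonnegative at integers.
\end{proof}

\begin{proposition}\label{prop:large}
There is no $k$-system for $k\ge3$.
\end{proposition}

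\begin{proof}
Sum~\eqref{eq:coordinate} over $u$ and use Lemma~\ref{lem:gain}.  This
gives $(4k+1)\sum_Sw_S\gamma_S\le3$, so $k\sum_Sw_S\gamma_S\le1$.  Now
multiply~\eqref{eq:triple} by $a_\tau$ and sum over good triples to get
\[
 \sum_Sw_S\Delta_S<0,\qquad
 \Delta_S:=\sum_{\tau\text{ good}}a_\tau
 \bigl(\Gamma_\tau(S)+(t(\tau)-1)k\gamma_S\bigr).
\]
We show that every $\Delta_S$ is nonnegative.

Fix $S\in\I_j$, and abbreviate $\beta=\beta_S$, $\gamma=\gamma_S$,
$t=t(\tau)$.  The set $U(\tau)\setminus\{j\}$ has
$k-t-1+[j\notin U(\tau)]$ elements, and $k-t-1+(t-1)k\ge t(k-2)$.  Hence
\[
 \Gamma_\tau(S)+(t-1)k\gamma
 \ge t(k-2)\gamma-(a(S)-\gamma)\,[S\text{ misses }\tau].
\]
If $\gamma=a(S)/2$, the right side is nonnegative.

Otherwise $\gamma=7\beta/4$.  Since $q(Q')\ge4k^2/(2k+2)$,
equations~\eqref{eq:T} and~\eqref{eq:L} give
\[
 L_S\le\beta(E+k\beta),\qquad E=\frac{k^2(2k+1)}{k+1}\ge k^2.
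\]
Therefore
\[
 \Delta_S\ge\tfrac74(k-2)\beta M
   -(2k-\tfrac{11}4\beta)\,\beta(E+k\beta)
 \ge\beta\bigl(\tfrac74(k-2)M-2kE\bigr).
\]
By Lemma~\ref{lem:count}, this is nonnegative whenever
$14(k-2)(k+1)(4k+1)\ge3(4k+3)^2$.  That holds for $k\ge3$, because
$14(k+1)(4k+1)-3(4k+3)^2=8k^2-2k-13>0$.
\end{proof}

\section{The ten-dimensional case}\label{sec:ten}

For $k=2$, we need a different value of $\theta$ and a count of the good
triples split by each individual set.

\begin{proposition}\label{prop:ten}
There is no $2$-system.
\end{proposition}

\subsection{Reduction to a single set}

In each coordinate take $\theta=3\eta/(2-\eta)$.  This is admissible
because $\eta\le1/2$.  By Lemma~\ref{lem:basic}(c),
$\frac23\sum_Sw_S|S|\beta_S\le1$.  Lemmas~\ref{lem:triple}
and~\ref{lem:count} therefore give
\[
 \sum_Sw_S\Delta_S<0,\qquad
 \Delta_S:=\sum_{\tau\text{ good}}a_\tau
 \bigl(\Gamma_\tau(S)+\tfrac23(t(\tau)-1)|S|\beta_S\bigr).
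\]
It suffices to prove $\Delta_S\ge0$ for each $S$.  Fix $S\in\I_j$, lying
in the side $Q$, and let $Q'$ be the opposite side.  Put
\[
 s=|S|,\quad r=|Q\setminus S|,\quad\beta=\beta_S,\quad
 A=a(S)=4-\beta,\quad W=V\setminus S,
\]
and let $H$ be the sum of $a_\tau t(\tau)$ over the good triples split
by $S$.  The coefficient of $a_\tau$ in $\Delta_S$ is
\begin{equation}\label{eq:coefficient}
 \begin{cases}
 4\,[S\text{ splits }\tau],&U(\tau)=\{j\},\\
 g_u(S)-4\,[S\text{ misses }\tau],&U(\tau)=\{u\},\ u\ne j,\\
 (1+\frac23s)\beta-4\,[S\text{ misses }\tau],&U(\tau)=\varnothing.
 \end{cases}
\end{equation}
If $\beta=0$, no triple is missed and $\Delta_S\ge0$.  Assume $\beta>0$.

\begin{lemma}\label{lem:G}
Let $G(\beta)$ equal $\frac73\beta$ on $[0,1]$, $\frac76(1+\beta)$ on
$[1,2]$, and $\frac72$ on $[2,4]$.  Then $g_u(S)\ge G(\beta)$ for every
$u$.  If $\beta>2$ and $g_u(S)<4$, then $S\cap N_u=\{o\}$,
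$a_o=\eta<A/4$, and
\begin{equation}\label{eq:deficit}
 4-g_u(S)\le\frac{3(A-2\eta)^2}{4(4+\eta)(1-\eta)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=|S\cap N_u\setminus\{o\}|$.  Substitution gives
\[
 (4+\eta)g_u(S)=
 \begin{cases}
 16+4\eta,&x=0,\ o\notin S,\\
 16-20\eta+6\beta\eta/(1-\eta),&x=0,\ o\in S,\\
 4+4\eta+6\beta,&x=1,\ o\notin S,\\
 4-8\eta+6\beta/(1-\eta),&x=1,\ o\in S,
 \end{cases}
\]
and $(4+\eta)g_u(S)\ge12\beta$ for $x\ge2$.  These expressions are affine
and nondecreasing in $\beta$, and nonnegative at $\beta=0$.

At $\beta=1$, they all give $g_u(S)\ge7/3$.  In the second and fourth
cases this amounts to $67\eta^2-69\eta+20\ge0$ and
$31\eta^2-15\eta+2\ge0$.  At $\beta=2$, they give $g_u(S)\ge4$ except in
the second case, where $g_u(S)\ge7/2$ amounts to
$47\eta^2-27\eta+4\ge0$.  All three quadratics have negative
discriminant.  Finally, in the second case,
\[
 4-g_u(S)=\frac{6\eta(A-4\eta)}{(4+\eta)(1-\eta)}.
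\]
If this is positive and $A<2$, then $\eta<A/4<1/2$, so $\eta=a_o$.
Now use $8\eta(A-4\eta)\le(A-2\eta)^2$.
\end{proof}

Put $m=11-s-r$, so that $|Q'|\le m\le6$.
Equations~\eqref{eq:T} and~\eqref{eq:L} give
\begin{equation}\label{eq:mu}
 2L_S\le\beta\mu,\qquad
 \mu:=16-\frac{16}m+4\beta\Bigl(1-\frac1r\Bigr).
\end{equation}

\subsection{Sets of weight at least two}

Suppose that $\beta\le2$.  Then $s\ge3$.  By~\eqref{eq:coefficient} and
Lemma~\ref{lem:G},
\begin{equation}\label{eq:HL}
 \Delta_S\ge\bar gH-(4-G(\beta))L_S,\qquad
 \bar g:=\min\{G(\beta),\ (3+2s)\beta/6\}.
\end{equation}

\begin{lemma}\label{lem:H}
We have $2H\ge F$, where
\[
 F:=A\Bigl(-8-6\beta+\frac{A(20+7\beta)}{2s}
       +\frac{7\beta^2}{2r}+\frac{40}m\Bigr)-\frac53.
\]
\end{lemma}

\begin{proof}
Summing $a_\tau t(\tau)$ over all triples split by $S$, good or not,
gives $2H\ge4T(S,W)-\sum_u\Sigma_u$, where
\[
 \Sigma_u=2T(S\cap N_u,W\cap N_u)+2T(S\cap P_u,W\cap P_u).
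\]
Put $\Xi=(8-A)q(S)+Aq(W)$.  By~\eqref{eq:T},
\[
 2T(S,W)=8A(8-A)-\Xi,\qquad
 \Sigma_j=4A\beta-\beta q(S)-Aq(Q\setminus S).
\]
For $u\ne j$, name its sides $Q_\pm$ so that $a(S\cap Q_\pm)=A/2\pm z$
with $z\ge0$.  The sets $C_\pm=(S\cap Q_\pm)\cup(W\cap Q_\mp)$ have
weights $4\pm2z$, and
\[
 \Sigma_u=2A(8-A)-\tfrac12\Xi-8z^2+z\bigl(q(C_+)-q(C_-)\bigr).
\]
Here $q(C_+)\le4+2z$.  Since $|C_-|\le a(C_-)+3$ and $a(C_-)\le4$,
\[
 q(C_-)\ge\frac{a(C_-)^2}{a(C_-)+3}\ge4-2z-\frac{12}7.
\]
The last two terms of $\Sigma_u$ are thus at most
$-4z^2+12z/7\le9/49$.  There are nine coordinates $u\ne j$, and
$81/49<5/3$.  Consequently
\[
 2H\ge-A(8+6\beta)+(10+\tfrac72\beta)q(S)
   +\tfrac72Aq(Q\setminus S)+\tfrac52Aq(Q')-\tfrac53.
\]
Insert $q(S)\ge A^2/s$, $q(Q\setminus S)\ge\beta^2/r$ and
$q(Q')\ge16/m$.
\end{proof}

By~\eqref{eq:mu} and~\eqref{eq:HL}, it remains to show that
$KF-6(4-G)\mu\ge0$ for $K=6\bar g/\beta$.  The constraints
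$s+r\in\{5,6\}$ and $4-s<\beta<r$ leave the cases in the table below.
In the first three rows, $y=\beta\in[0,1]$ and $6(4-G)=24-14y$.  In the
other rows, $y=2-\beta\in[0,1]$ and $6(4-G)=3+7y$.  For $s=4$ and
$\beta\ge1$, we have
$K=\min\{11,7+7/\beta\}\ge\min\{11,\frac{21}2+\frac74y\}$, so that case
takes two rows.
\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lllll@{}}
\toprule
$(s,r)$ & $F$ & $\mu$ & $K$ & $KF-6(4-G)\mu$ is at least\\
\midrule
$(5,1)$ & $\frac{91}3-\frac{144}5y+\frac{82}5y^2-\frac{14}5y^3$
 & $\frac{64}5$ & $13$ & $87-196y+176y^2$\\
$(4,1)$ & $33-\frac{86}3y+\frac{31}2y^2-\frac{21}8y^3$
 & $\frac{40}3$ & $11$ & $43-129y+141y^2$\\
$(4,2)$ & $\frac{115}3-30y+\frac{17}2y^2-\frac78y^3$
 & $\frac{64}5+2y$ & $11$ & $114-199y+111y^2$\\
\midrule
$(4,2)$ & $\frac{16}3+\frac{13}2y+\frac{13}4y^2+\frac78y^3$
 & $\frac{84}5-2y$ & $11$ & $8.2-40.1y+49.7y^2$\\
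$(4,2)$ & $\frac{16}3+\frac{13}2y+\frac{13}4y^2+\frac78y^3$
 & $\frac{84}5-2y$ & $\frac{21}2+\frac74y$ & $5.6-35y+59y^2$\\
$(3,2)$ & $\frac{25}3+\frac{29}3y+\frac72y^2+\frac7{12}y^3$
 & $\frac{52}3-2y$ & $9$ & $23-29y+45y^2$\\
$(3,3)$ & $\frac{19}3+\frac{40}3y+\frac{14}3y^2$
 & $\frac{272}{15}-\frac83y$ & $9$ & $2+y+60y^2$\\
\bottomrule
\end{tabular}
\end{center}
To obtain the last column, expand the expression, use $y^3\le y^2$ on
negative cubic terms, discard positive terms of degree above two, and
round the coefficients down.  Each resulting quadratic has negative
discriminant.  Hence $\Delta_S\ge0$ when $\beta\le2$.

\subsection{Sets of weight less than two}

Suppose that $\beta>2$.  Call a coordinate $u\ne j$ \emph{exceptional}
if $g_u(S)<4$.  We have $(1+\frac23s)\beta\ge4$, since $s=1$ forces
$\beta>3$.  A coefficient in~\eqref{eq:coefficient} can thus be negative
only if $S$ misses $\tau$ and $U(\tau)=\{u\}$ with $u$ exceptional.

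We may assume that an exceptional coordinate exists.  Then $s\ge2$ by
Lemma~\ref{lem:G}, and $s=A+\eps(S)<4$.  If $s=2$, then $A<1+A/4$, so
$\beta>8/3$.  In both cases $(1+\frac23s)\beta\ge6$.  Every good triple
split by $S$ therefore has coefficient at least $3t(\tau)$, and
\begin{equation}\label{eq:small}
 \Delta_S\ge3H-\sum_{u\text{ exceptional}}(4-g_u(S))\,L^u,
\end{equation}
where $L^u$ is the weight of the missed triples with $U(\tau)=\{u\}$.

Let $h_{il}$ be the number of coordinates in which $\sigma_i$ and
$\sigma_l$ differ, and write $v=a_i+a_l<2$.  Then
\[
 \sum_{p\ne i,l}a_p\,t(\{i,l,p\})
 =2(8-v)-(10-h_{il})(4-v)=2v+(h_{il}-6)(4-v).
\]
Each triple split by $S$ contains two pairs split by $S$.  Keeping only
the pairs with $h_{il}\ge6$, we obtain
\begin{equation}\label{eq:pairs}
 H\ge\sum_{\substack{i\in S,\ l\in W\\h_{il}\ge6}}
   a_ia_l\,(a_i+a_l+h_{il}-6).
\end{equation}

\smallskip
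\noindent\emph{Three labels.}
Put $I_u=|a(S\cap N_u)-a(S\cap P_u)|$.  Counting by coordinates gives
\[
 \sum_{i\in S,\,l\in W}a_ia_l(h_{il}-5)=\tfrac12\sum_uI_u^2,
 \qquad I_j=A.
\]
Also $a_ia_l(1-a_i-a_l)\le a_l\eps_l^2/4\le\eps_l/16$.  Since
$\eps(S)=3-A\le2$, we have $A\ge1$ and $\eps(W)\le A$.  Hence
\eqref{eq:pairs} yields
\[
 H\ge\tfrac12\sum_uI_u^2-\tfrac3{16}A\ge\tfrac12\sum_{u\ne j}I_u^2.
\]
For exceptional $u$, we have $I_u=A-2\eta$.  The triples counted by
$L^u$ lie in $N_u\setminus S$ or $P_u\setminus S$.  These sets have at
most four labels each, and their weights are at most $4-\eta$ and
$4-3\eta$.  By Maclaurin's inequality,
\[
 L^u\le\frac{(4-\eta)^3+(4-3\eta)^3}{16}\le2(4+\eta)(1-\eta).
\]
The second inequality holds at $\eta=0$ and $\eta=1/2$, and so between
them by convexity.  Now~\eqref{eq:deficit} gives
$(4-g_u(S))L^u\le\frac32I_u^2$, and $\Delta_S\ge0$ by~\eqref{eq:small}.

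\smallskip
\noindent\emph{Two labels.}
Write $S=\{o,i\}$ with $a_o=\eta$ and $a_i=\lambda>3\eta$.  All
exceptional coordinates have this same label $o$.  We have
$\sum_{l\ne i}a_lh_{il}=40$, so $\sum_{l\ne i}a_l(h_{il}-5)=5\lambda$.
Removing the term $l=o$ leaves at least $5(\lambda-\eta)$.  By
Lemma~\ref{lem:basic}(b), $a_i+a_l\ge1-\eta$ for $l\in W$.  Thus
\eqref{eq:pairs} gives
\[
 H\ge(1-\eta)\lambda\sum_{l\in W}a_l(h_{il}-5)
  \ge\tfrac{10}3\lambda(\lambda-\eta).
\]
Since $\lambda-\eta\le\lambda(1-\eta)$, inequality~\eqref{eq:deficit}
gives $4-g_u(S)\le\frac3{16}\lambda(\lambda-\eta)$.  Finally,
$\sum_uL^u\le L_S<51$ by~\eqref{eq:mu}, since $r\le4$ and $m\le6$.
As $153/16<10$, inequality~\eqref{eq:small} gives $\Delta_S\ge0$.
This completes the proof of Proposition~\ref{prop:ten}.\qed

\section{The six-dimensional case}\label{sec:six}

For $k=1$, a triple is good precisely when it lies in no side.

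\begin{proposition}\label{prop:six}
There is no $1$-system.
\end{proposition}

We shall construct a random good triple $\tau$ such that
\begin{equation}\label{eq:hit}
 \Pr(\tau\cap S\ne\varnothing)\ge\tfrac12a(S)
 \qquad\text{for every subset $S$ of a side}.
\end{equation}
Such a set splits every good triple that it meets.  Thus~\eqref{eq:hit}
says that $\Gamma_\tau(S)$ has nonnegative expectation, which
contradicts~\eqref{eq:triple}.

\subsection{Six labels}

If $|V|=6$, the sign vectors sum to zero, so all $a_i$ equal $2/3$.
At least four of the ten partitions of $V$ into two triples are not used
by any coordinate.  Both parts of an unused partition are good.

It is enough to find a nonempty family of unused partitions such that
every pair contained in a side is separated by at least one third of the
family.  A random part of a random member then meets a singleton with
probability $1/2$, such a pair with probability at least $2/3$, and a
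side with probability one.  In particular, three unused partitions
suffice if no pair is kept together by all three.

Take four unused partitions, and relabel so that two of them are
$123|456$ and $124|356$.  The only pairs kept together by both are $12$
and $56$.  We may therefore assume that each of the other two keeps $12$
or $56$ together.  If one keeps $12$ and the other keeps $56$, we may
take them to be $125|346$ and $156|234$.  These two and $123|456$ keep no
common pair together, and we are done.

Otherwise, by symmetry, all four partitions keep $12$ together.  They
are the only partitions that do so, and hence $12$ lies in no side.
Every other pair is separated by at least two of the four, so we use all
four.

\subsection{Seven labels}

Suppose that $|V|=7$.  The matrix with rows $(1,\sigma_i)$ is
nonsingular, so the indicator vectors of the six triples $N_j$ are
linearly independent.

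\begin{lemma}\label{lem:weights}
Up to order, $a$ is proportional to $(2,2,2,1,1,1,1)$ or
$(3,3,2,2,2,1,1)$.
\end{lemma}

\begin{proof}
The determinant of an $n\times n$ sign matrix is divisible by $2^{n-1}$.
For $n=7$, its absolute value is at most $2^6\cdot9$~\cite{Williamson}.
Let our determinant be $\pm2^6D$, with $1\le D\le9$.  By Cramer's rule,
the numbers $m_i=Da_i/2$ are integers.  They satisfy
\[
 1\le m_i<D/2,\qquad m(V)=2D,\qquad m(N_j)=D.
\]
Every label lies in some $N_j$, by Lemma~\ref{lem:basic}(a).  No two sets
$N_j$ are disjoint, since the seventh label has positive weight.  By
linear independence, the vectors having the same sum on all the $N_j$
form a space of dimension two.

The possible weight patterns of $N_j$ are $111$, $221$, $222$ for
$D=3,5,6$, respectively; $331$ and $322$ for $D=7$; $332$ for $D=8$; and
$441$, $432$, $333$ for $D=9$.  There are none for $D=1,2,4$.

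The equation $m(V)=2D$ excludes $D=3,6$ and gives the first vector for
$D=5$.  For $D=7$, it shows that the weights $3$ and $1$ occur equally
often.  All three weights then occur, hence so do both patterns, and we
get the second vector.  For $D=8$, there are two $3$'s and five $2$'s,
which allow only five triples $N_j$.

Let $D=9$.  If $333$ occurs, then $441$ does not, because the two
triples would be disjoint.  The weights are then $3,3,3,3,2,2,2$, and
the $2$'s lie in no $N_j$.  If only $441$ occurs, the total cannot be
$18$.  In the remaining cases, $432$ occurs alone or together with
$441$.  The vectors that depend only on $m_i$ and have the same sum on
all the $N_j$ then form a space of dimension three, a contradiction.
\end{proof}

Let $m$ be the integer vector in Lemma~\ref{lem:weights}, with
$m(V)=2D$.  We place total mass $D$ on good triples.  For each side $Q$,
we then distribute the mass of each triple among its labels in $Q$, so
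that every label $i\in Q$ receives $m_i$.  A set $S\subset Q$ then meets
triples of total mass at least $m(S)$.  Dividing by $D$
gives~\eqref{eq:hit}.

\smallskip
\noindent\emph{Weights $(2,2,2,1,1,1,1)$.}
Let $B$ be the set of three heavy labels and $C$ the set of four light
labels.  Each coordinate has sides
\[
 N(z,l)=(B\setminus\{z\})\cup\{l\},\qquad
 P(z,l)=\{z\}\cup(C\setminus\{l\}),
\]
for some $z\in B$ and $l\in C$.  A cycle among the six edges $zl$ would
give a linear dependence, so these edges form a spanning tree of
$K_{3,4}$.  The triple $B$ is good, and so is $N(z,l)$ whenever $zl$ is
not an edge.

Suppose first that the light labels have degrees $2,2,1,1$.  Choose a
nonneighbor $f(l)\in B$ for each light label $l$.  The two labels of
degree two have different nonneighbors, and we may choose different ones
for the two leaves.  No value of $f$ then occurs three times.  Give mass
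one to $B$ and to each $T_l=N(f(l),l)$.

For a side $P(z,l)$, send $B$ and $T_l$ to $z$, and every other $T_{l'}$
to $l'$.  For a side $N(z,l)$, send $T_l$ to $l$.  Each of the two heavy
labels of this side is absent from at most two of the remaining four
triples, so these can be shared equally.

Suppose next that one light label $o$ has degree three and the others
are leaves.  For each light leaf $l$, choose $x_l\in B$ adjacent to
neither of the other two light leaves.  Then $K_l=\{x_l,o,l\}$ is good.
Give mass one to $B$ and mass $1/3$ to each $K_l$.  Give mass $1/2$ to
each of the two triples $N(z,l)$ with $z$ not adjacent to $l$, and call
these the \emph{own triples} of $l$.  Given any two heavy labels, the two
own triples of a leaf can be sent one to each.  The distributions are as
follows, where $l$ denotes a light leaf.
\begin{itemize}
\item For $N(z,o)$, send all $K_l$ to $o$.  Share $B$ and the own triples
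equally between the two heavy labels.
\item For $P(z,o)$, each leaf $l$ takes $K_l$ and mass $2/3$ from its own
triples.  The remaining $1/3$ is taken from an own triple containing $z$
and sent to $z$.  Send $B$ to $z$ as well.
\item For $P(z,l)$, the label $o$ takes all three triples $K_{l'}$, and
each leaf $l'\ne l$ takes its own triples.  The label $z$ takes $B$ and
the own triples of $l$.
\item For $N(z,l)$, the label $l$ takes $K_l$ and mass $1/3$ from each of
its own triples.  The remaining mass of all own triples gives $7/6$ to
each heavy label of the side.  For $l'\ne l$, send $K_{l'}$ to
$x_{l'}\ne z$.  Each heavy label now has at most $11/6$, and $B$ supplies
the rest.
\end{itemize}

\smallskip
\noindent\emph{Weights $(3,3,2,2,2,1,1)$.}
Call the labels $x_1,x_2,v_1,v_2,v_3,l_1,l_2$, in this order.  Write $x'$
for the label of weight three other than $x$.  The possible sides $N_j$
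are the two sets $\{x_1,x_2,l_i\}$ and the six sets
\[
 N(x,r)=\{x\}\cup(\{v_1,v_2,v_3\}\setminus\{v_r\}).
\]
The latter have rank four.  Thus both sets $\{x_1,x_2,l_i\}$ are used,
together with four sets $N(x,r)$ indexed by a spanning tree of $K_{2,3}$.
After relabeling, the unused sets are $E_1=N(z_1,1)$ and $E_2=N(z_2,2)$,
where $z_1,z_2\in\{x_1,x_2\}$ may coincide.

Give mass one to $E_1$, $E_2$, and each $R_r=\{x_1,x_2,v_r\}$.  Give mass
$1/2$ to each $C_{ri}=\{z_r',v_r,l_i\}$, for $r,i\in\{1,2\}$.  All these
triples are good.  Up to exchanging $l_1$ and $l_2$, there are four kinds
of sides.
\begin{itemize}
\item For $\{x_1,x_2,l_1\}$, send $C_{r1}$ to $l_1$, $C_{r2}$ to $z_r'$,
and $E_r$ to $z_r$.  Each $x_i$ now has at most two, and the $R_r$ supply
the rest.
\item For $\{v_1,v_2,v_3,l_1\}$, send $C_{r1}$ to $l_1$, and send
$C_{r2}$ and $R_r$ to $v_r$.  Share each of $E_1,E_2$ equally between its
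two labels of weight two.
\item For $\{x',v_r,l_1,l_2\}$, send $C_{1i},C_{2i}$ to $l_i$.  If $r=3$,
send $E_1,E_2$ to $v_3$.  Otherwise send $E_{3-r},R_r$ to $v_r$; in this
case $z_r=x'$.  The three remaining triples go to $x'$.
\item For $N(x,3)$, send $E_{3-r},C_{r1},C_{r2}$ to $v_r$ for $r=1,2$,
and all $R_r$ to $x$.  For $N(x,1)$, we have $x=z_1'$.  Send $E_1,E_2$ to
$v_3$, send $R_2,C_{21},C_{22}$ to $v_2$, and send the rest to $x$.  The
side $N(x,2)$ is symmetric.
\end{itemize}
This proves~\eqref{eq:hit} in every case, and hence
Proposition~\ref{prop:six}.\qed

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:large}, \ref{prop:ten} and~\ref{prop:six} show
that no $k$-system exists for any $k\ge1$.  Put
$\rho=\frac{4k-1}{4k}\diam A$.  By Lemma~\ref{lem:contacts} and scaling,
each finite subset of $A$ lies in a closed ball of radius $\rho$.  The
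compact balls of radius $\rho$ centered at the points of $A$ therefore
have the finite intersection property.  Any point common to all of them
can be taken as $c$.
\end{proof}

\section{Hadamard matrices and sharpness}

The matching lower bound is classical~\cite{Dolnikov}, and we include
the short argument.

\begin{proof}[Proof of Corollary~\ref{cor:plateau}]
The constant $J(\ell_1^d)$ is nondecreasing in $d$, because projecting a
center onto a coordinate subspace does not increase its distance to
points of that subspace.  Since $d\le4k+2$, the upper bound follows from
Theorem~\ref{thm:main}.

Now take a Hadamard matrix of order $h=4k$ with constant first column.
Remove that column and divide by $h$.  The rows form a set in
$\ell_1^{h-1}$ with all pairwise distances equal to one.  In each
coordinate, half of the points have value $1/h$ and half have value
$-1/h$.  Their average distance from any center is therefore at least
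$(h-1)/h$.  Hence $J(\ell_1^{4k-1})\ge(4k-1)/(4k)$, and monotonicity
gives all four equalities.  Sylvester's matrices of order $2^r$ give the
last assertion.
\end{proof}

\begin{remark}
Corollary~\ref{cor:plateau} and Dol'nikov's equality criterion show that
the Hadamard conjecture is equivalent to the formula
\[
 J(\ell_1^d)=1-\frac1{4\lfloor(d+1)/4\rfloor}\qquad\text{for all }d\ge3.
\]
Hadamard matrices are now known at every multiple of four below
$2000$; see~\cite{EKLO}.  The formula therefore holds unconditionally for
$3\le d\le1998$.  We do not prove that equality in a single dimension
$4k+2$ forces a Hadamard matrix of order $4k$.
\end{remark}

\end{document}
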